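\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\hat{r}}
\newcommand{\E}{\mathbb{E}}

\title{New upper and lower bounds on Ramsey numbers of double stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S(n,m)$ be the tree consisting of an edge with $n$ leaves attached to one end and $m$ leaves attached to the other. Grossman, Harary and Klawe proved in 1979 that its Ramsey number is $2n+2$ when $m\geq 3$ and $n\geq 3m$. We lower the constant $3$, proving that $r(S(n,m))=2n+2$ whenever $m\geq3$ and $n+1\geq\frac{20}{7}m$. The proof uses a fourth moment inequality for sign matrices and needs no computer. We also give two constructions which strictly improve the asymptotic lower bounds of Norin, Sun and Zhao when $n/m$ tends to a point of $(\frac74,\frac{210}{109})\cup(2,\frac{280}{109}]$.
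\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

For a graph $G$, let $r(G)$ be the smallest $p$ such that every coloring of $E(K_p)$ with two colors has a monochromatic subgraph isomorphic to $G$. For $n\geq m\geq0$, the \emph{double star} $S(n,m)$ consists of two adjacent vertices, one with $n$ pendant leaves and the other with $m$. The Ramsey numbers of double stars are not known even asymptotically; see~\cite{DRS,KKKV} for recent accounts and related results on trees. Their study began with the following theorem.

\begin{thm}[Grossman, Harary and Klawe~\cite{GHK}]\label{t:GHK}
For all $n\geq m\geq3$,
\begin{equation}\label{e:GHK}
r(S(n,m))\geq\max(2n+2,\,n+2m+2).
\end{equation}
Equality holds if $n\leq\sqrt2\,m$ or $n\geq3m$.
\end{thm}

Grossman, Harary and Klawe conjectured that (\ref{e:GHK}) is always an equality. Norin, Sun and Zhao~\cite{NSZ} confirmed this for $n\leq1.699(m+1)$ by a flag algebra computation, but disproved it in general. They showed that the limit
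\[
\hr(x)=\lim_{\substack{n,m\to\infty\\ n/m\to x}}\frac{r(S(n,m))}{m}
\]
exists for all $x\geq1$. Using randomly sparsified blow-ups of $C_5$ and of the line graph of $K_7$, they obtained the following bounds.

\begin{thm}[Norin, Sun and Zhao~{\cite[Section 4]{NSZ}}]\label{t:NSZ}
We have
\begin{align}
\hr(x)&\geq\tfrac53x+\tfrac56 &&\text{for } x\geq1,\label{e:old1}\\
\hr(x)&\geq\tfrac{21}{10}x &&\text{for } 1\leq x\leq2,\label{e:old2}\\
\hr(x)&\geq r_0(x):=\tfrac{7}{60}\left(5+4x+\sqrt{25+40x+106x^2}\right)\geq\tfrac{189}{115}x+\tfrac{21}{23} &&\text{for } x\geq2.\label{e:old3}
\end{align}
\end{thm}

Thus the conjecture fails asymptotically for $7/4<x<280/109\approx2.569$. The paper~\cite{NSZ} also contains computer-assisted upper bounds on $\hr(x)$, and Flores Dub\'o and Stein~\cite{FS} later found an elementary upper bound on $r(S(n,m))$ for $\frac{1+\sqrt5}{2}m<n<3m$. Neither gives $\hr(x)=2x$ for any $x<3$, and to our knowledge the constant $3$ in Theorem~\ref{t:GHK} has not been improved. Our main result replaces it by $20/7\approx2.857$. This settles the conjecture on about a third of the undecided interval between $280/109$ and $3$.

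\begin{thm}\label{t:main}
For all $n\geq m\geq0$,
\[
r(S(n,m))\leq\max\left(2n+2,\ n+2m+2,\ \left\lceil\tfrac{40}{27}(n+m+1)\right\rceil\right).
\]
In particular, $r(S(n,m))=2n+2$ whenever $m\geq3$ and $n+1\geq\frac{20}{7}m$.
\end{thm}

Behind Theorem~\ref{t:main} is a problem posed in~\cite[Question 5.3]{NSZ}. Let $c_{\inf}$ be the infimum of
\[
\max_{uv\in E(G)}\frac{|N(u)\cup N(v)|}{|V(G)|}
\]
over graphs $G$ with minimum degree greater than $|V(G)|/2$. The bounds proved in~\cite{NSZ} are $2/3\leq c_{\inf}\leq389/560$. The authors also report an argument for $c_{\inf}>2/3$, which they omit as technical and quantitatively weak. We prove that
\begin{equation}\label{e:cinf}
\frac{27}{40}\leq c_{\inf}<\frac{389}{560}.
\end{equation}

Our second result shows that both constructions behind Theorem~\ref{t:NSZ} can be beaten.

\begin{thm}\label{t:lower}
We have
\begin{align}
\hr(x)&\geq\tfrac{129}{77}x+\tfrac{9}{11} &&\text{for } \tfrac74\leq x\leq\tfrac{39}{20},\label{e:new1}\\
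\hr(x)&>r_0(x) &&\text{for } 2<x\leq\tfrac{280}{109}.\label{e:new2}
\end{align}
Moreover, $\hr(x)>2x$ for all $x$ in some neighborhood of $280/109$.
\end{thm}

The bound (\ref{e:new1}) exceeds (\ref{e:old1}) by $\frac{2}{231}(x-\frac74)$, and it exceeds (\ref{e:old2}) for $x<210/109\approx1.927$. The gains in Theorem~\ref{t:lower} are numerically small. They show, however, that on the interval where Theorem~\ref{t:NSZ} refutes the conjecture, it can be tight only for $210/109\leq x\leq2$. We do not decide whether it is tight there, and we do not improve the constant $1.699$.

Section~\ref{s:prelim} recalls the reduction to a problem on neighborhood unions and introduces the weighted patterns used for lower bounds. We construct two such patterns in Section~\ref{s:patterns} and prove the lower bound on $c_{\inf}$ in Section~\ref{s:moment}. Theorems~\ref{t:main} and~\ref{t:lower} are deduced in Section~\ref{s:back}. Throughout, $N(v)$ is the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$.

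\section{From colorings to neighborhood unions}\label{s:prelim}

For the upper bound we use one direction of the reduction of Norin, Sun and Zhao, whose proof is elementary.

\begin{thm}[{\cite[Theorem 2.4]{NSZ}}]\label{t:reduction}
Let $n\geq m\geq0$ and $p$ be integers with
\[
\max(2n+2,n+2m+2)\leq p<r(S(n,m)).
\]
Then some graph $G$ on $p$ vertices has minimum degree at least $p-n-1$ and satisfies $|N(u)\cup N(v)|\leq n+m+1$ for every edge $uv$.
\end{thm}

For the lower bounds we need a weighted form of the random blow-up in~\cite[Lemma 3.1]{NSZ}. Let $0<d<\omega$. An \emph{$(\omega,d,\lambda)$-pattern} consists of a finite set $I$, positive weights $(w_i)_{i\in I}$ with sum $\omega$, and a symmetric function $P:I^2\to[0,1]$ such that
\begin{itemize}
\item the \emph{degree} $\sum_k w_kP(i,k)$ equals $d$ for every $i\in I$, and
\item the \emph{codegree} $\sum_k w_kP(i,k)P(j,k)$ is at least $\lambda$ for all $i,j\in I$, possibly equal, with $P(i,j)>0$.
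\end{itemize}

\begin{lem}\label{l:pattern}
Suppose that an $(\omega,d,\lambda)$-pattern exists. Then for all $x\geq1$,
\[
\hr(x)\geq\omega\cdot\min\left(\frac{x}{\omega-d},\ \frac{x+1}{2d-\lambda}\right).
\]
If $d>\omega/2$, then also $c_{\inf}\leq(2d-\lambda)/\omega$.
\end{lem}

\begin{proof}
For large $L$, take disjoint sets $V_i$ of size $\lfloor w_iL\rfloor$ for $i\in I$. Join distinct vertices $u\in V_i$ and $v\in V_j$ with probability $P(i,j)$, independently. By the Chernoff bound and a union bound over vertices and pairs, some outcome $G$ has all degrees equal to $dL+o(L)$, and the ends of each of its edges have at least $\lambda L-o(L)$ common neighbors. Hence $|N(u)\cup N(v)|\leq(2d-\lambda)L+o(L)$ for every edge $uv$, which gives the second assertion.

Now fix a positive $h$ smaller than the minimum in the statement, and let $L=hm$, where $m\to\infty$ and $n/m\to x$. For large $m$ the complement of $G$ has maximum degree at most $n$, so it contains no $S(n,m)$. Also $|N(u)\cup N(v)|\leq n+m+1$ for every edge $uv$ of $G$, so $G$ contains no $S(n,m)$ either. Therefore $\hr(x)\geq h\omega$.
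\end{proof}

\section{Two patterns}\label{s:patterns}

The first pattern has twelve elements, with two different weights.

\begin{lem}\label{l:twelve}
For $0\leq\eps\leq1/25$ there is an $(\omega,d,\lambda)$-pattern with
\[
\omega=15-9\eps-36\eps^2,\qquad d=8-9\eps-12\eps^2,\qquad \lambda=5-7\eps-\tfrac{36}{7}\eps^2.
\]
\end{lem}

\begin{proof}
Put
\[
q=1-\eps,\qquad y=2-3\eps-12\eps^2,\qquad z=\tfrac12(1+\eps+6\eps^2-24\eps^3).
\]
Note that $(1+\eps)/2\leq z\leq1$. Take nine \emph{cells} $c_{is}$ of weight $1$ and three \emph{hubs} $h_i$ of weight $y$, where $i,s\in\{1,2,3\}$. Let $P$ be $1$ on the diagonal. For $i\neq j$ and $s\neq t$ let
\[
P(c_{is},c_{js})=1,\qquad P(c_{is},c_{it})=z,\qquad P(c_{is},h_j)=P(h_j,c_{is})=q,
\]
and let $P$ vanish on all other pairs.

The total weight is $9+3y=\omega$. A cell has degree $3+2z+2yq=d$, and a hub has degree $y+6q=d$. The codegrees of the three kinds of pairs above are, respectively,
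\begin{align*}
3+yq^2&=5-7\eps-4\eps^2+21\eps^3-12\eps^4,\\
2z+z^2+2yq^2&\geq\tfrac{21}{4}-\tfrac{25}{2}\eps-8\eps^2\geq5-7\eps-4\eps^2,\\
q(y+2+2z)&=5-7\eps-4\eps^2-18\eps^3+24\eps^4.
\end{align*}
Each is at least $\lambda$, since $\eps\leq1/25$. Finally, the codegree of a cell with itself is $3+2z^2+2yq^2>5$, and that of a hub with itself is $y+6q^2>5$.
\end{proof}

Keeping each edge of the line graph of $K_7$ with density $\rho$, as in~\cite{NSZ}, gives a $(21,\,1+10\rho,\,2\rho+5\rho^2)$-pattern. Our second pattern correlates the deletions, so that the ends of a surviving edge tend to lose the same neighbors.

\begin{lem}\label{l:quadrangle}
For every $\rho_1\in(19/20,1)$ there is $\zeta>0$ such that a
\[
\bigl(21,\ 1+10\rho,\ 2\rho+5(1+\zeta)\rho^2\bigr)\text{-pattern}
\]
exists for every $\rho\in[19/20,\rho_1]$.
\end{lem}

\begin{proof}
For every prime power $\ell$ there is a generalized quadrangle of order $(\ell,\ell^2)$; see~\cite{PT}. Its collinearity graph $H$ has $v=(\ell+1)(\ell^3+1)$ vertices and is regular of degree $k=\ell(\ell^2+1)$. Any two distinct non-adjacent vertices of $H$ have $\mu=\ell^2+1$ common neighbors. Choose $\ell$ so large that $\theta:=k/v\leq1-\rho_1$, and let
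\[
\zeta=\frac{\mu}{v}-\theta^2=\frac{(\ell^2+1)(\ell^3-\ell^2+\ell+1)}{v^2}.
\]
Then $0<\zeta<1/20$. Put $t=\rho/(1-\theta)$, so that $\rho\leq t\leq1$.

Let $I=E(K_7)\times V(H)$, with all weights equal to $1/v$. Define
\[
P((e,a),(f,b))=\begin{cases}
1&\text{if } e=f,\\
t&\text{if } |e\cap f|=1 \text{ and } ab\notin E(H) \text{ (possibly } a=b),\\
0&\text{otherwise.}
\end{cases}
\]
The total weight is $21$, and every degree is $1+10t(1-\theta)=1+10\rho$.

Consider a pair with $|e\cap f|=1$ and $ab\notin E(H)$. Each of $\{e\}\times V(H)$ and $\{f\}\times V(H)$ contributes $\rho$ to its codegree. Five further edges $g$ of $K_7$ meet both $e$ and $f$. Since $a$ and $b$ have at least $\mu$ common neighbors in $H$, each of the sets $\{g\}\times V(H)$ contributes at least
\[
t^2(1-2\theta+\mu/v)=\rho^2+t^2\zeta\geq(1+\zeta)\rho^2.
\]
A pair with $e=f$ has codegree at least $1+10(2\rho-1)\geq10$, which is more than required.
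\end{proof}

\section{Edges with large neighborhood unions}\label{s:moment}

This section is devoted to the following theorem.

\begin{thm}\label{t:union}
Every graph on $p\geq2$ vertices with minimum degree at least $(p-1)/2$ has an edge $uv$ with $|N(u)\cup N(v)|>\frac{27}{40}p$.
\end{thm}

The proof starts from the observation behind the bound $2/3$ in~\cite{GHK} and~\cite[Theorem 3.4]{NSZ}. Non-adjacent vertices have a common neighbor, so a bound on neighborhood unions of edges controls all pairs of vertices. In a counterexample this forces the square of the $\pm1$ adjacency matrix $A$ to be close to a multiple of $A$. We rule that out by projecting the fourth moment tensor of the rows of $A$ onto two explicit tensors. This step is modeled on the moment inequalities for spherical codes~\cite{DGS,Sid}. Formally it is a sum of squares with four roots, of the kind used in flag algebras~\cite{Raz}.

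Let $V$ be a finite set. All expectations are over independent uniformly random elements of $V$. We normalize products of $V\times V$ matrices by
\[
(PQ)(u,v)=\E_wP(u,w)Q(w,v),\qquad\langle P,Q\rangle=\E_{u,v}P(u,v)Q(u,v),\qquad\|P\|^2=\langle P,P\rangle,
\]
and write $J$ for the all-ones matrix. For a symmetric matrix $A$ with entries $\pm1$, let $K=A^2$, and define
\[
Y(u,v)=A(u,v)K(u,v),\qquad\tau(u)=\E_vY(u,v),\qquad\nu(u)=\E_vY(u,v)^2.
\]
Then $|K(u,v)|\leq1$, $\tau(u)=A^3(u,u)$ and $\nu(u)=A^4(u,u)$. Powers of $A$ are matrix powers. We treat $Y$, $\tau$ and $\nu$ as random variables, and take their powers and products pointwise.

\begin{lem}\label{l:moment}
For every symmetric matrix $A$ with entries $\pm1$ and all real $\alpha,\beta$,
\[
\E Y^4+8\beta\,\E Y^3-12\alpha\,\E[\tau\nu]+(6\alpha^2-24\alpha\beta)\,\E[\tau^2+\nu]+\beta^2(4+12\,\E\nu)+24\alpha^2\|A^3\|^2\geq0.
\]
\end{lem}

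\begin{proof}
Choose $v_1,\dots,v_4\in V$ at random, and write $A_{ij}=A(v_i,v_j)$ and $K_{ij}=K(v_i,v_j)$. Let
\[
T=\E_w\prod_{i=1}^4A(w,v_i),\qquad M=\sum_{\{i,j\}}K_{ij}A_{kl},\qquad C=\sum_iA_{ij}A_{ik}A_{il},
\]
where $\{i,j,k,l\}=\{1,2,3,4\}$ in every term. Thus $M$ has six terms and $C$ has four. Averaging over the vertices $v_i$ before $w$, we get
\begin{align*}
\E T^2&=\E_{w,w'}K(w,w')^4=\E Y^4,\\
\E[TM]&=6\,\E_w\bigl[(AKA)(w,w)\,A^3(w,w)\bigr]=6\,\E[\tau\nu],\\
\E[TC]&=4\,\E_{w,v_1}\bigl[A(w,v_1)K(w,v_1)^3\bigr]=4\,\E Y^3.
\end{align*}
By symmetry and the identity $A_{ij}^2=1$,
\begin{align*}
\E M^2&=6\,\E\bigl[K_{12}^2+K_{12}A_{12}K_{34}A_{34}+4K_{21}K_{13}A_{34}A_{42}\bigr]
=6\,\E\nu+6(\E\tau)^2+24\|A^3\|^2,\\
\E[MC]&=12\,\E\bigl[K_{12}A_{12}A_{13}A_{34}A_{41}+K_{12}A_{13}A_{32}\bigr]=12\,\E[\tau^2+\nu],\\
\E C^2&=4+12\,\E[A_{13}A_{32}A_{24}A_{41}]=4+12\,\E\nu.
\end{align*}
Now expand $\E(T-\alpha M+\beta C)^2\geq0$ and use $(\E\tau)^2\leq\E\tau^2$.
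\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:union}]
Suppose that $G$ is a counterexample, and let $V=V(G)$. Let $A(u,v)=1$ if $v\in N[u]$, and $A(u,v)=-1$ otherwise. Put
\[
s(u)=\E_vA(u,v),\qquad\sigma=\E s,\qquad\gamma=0.35,\qquad\kappa=0.05.
\]
All decimals in this proof are exact. Since $|N[u]|>p/2$, we have $s(u)>0$ for all $u$.

\smallskip\noindent\emph{Step 1: a nonnegative matrix with small row sums.}
Suppose that $A(u,v)=1$. Then $|N[u]\cup N[v]|\leq27p/40$; this includes the case $u=v$, as $G$ has no isolated vertices. Hence
\[
1-s(u)-s(v)+K(u,v)=\E_w(1-A(u,w))(1-A(v,w))\geq1.3,
\]
that is, $K(u,v)\geq0.3+s(u)+s(v)$. If $A(u,v)=-1$, choose $w\in N[u]\cap N[v]$. Any three signs satisfy $ac\geq ab+bc-1$, and so
\[
K(u,v)\geq K(u,w)+K(w,v)-1\geq-0.4+s(u)+s(v).
\]
In both cases the symmetric matrix $D=K-\gamma A+\kappa J$ satisfies
\begin{equation}\label{e:D}
D(u,v)\geq s(u)+s(v)>0.
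\end{equation}

Let
\[
t(u)=\E_vK(u,v)=\E_wA(u,w)s(w),\qquad e(u)=\E_vD(u,v)=\kappa-\gamma s(u)+t(u).
\]
Clearly $|t(u)|\leq\sigma$. Averaging (\ref{e:D}) over $v$ gives $s(u)+\sigma\leq e(u)$, so $s(u)\leq\kappa/(1+\gamma)<0.04$. Therefore $\sigma\leq0.04$ and $\E t=\E s^2\leq0.04\sigma$. Writing $t_+=\max(t,0)=(|t|+t)/2$, we obtain
\begin{equation}\label{e:te}
t_+\leq0.04,\qquad\E t_+\leq0.52\sigma,\qquad\E e\leq0.05-0.31\sigma.
\end{equation}
Since $0\leq e\leq\kappa+\sigma$, also
\begin{equation}\label{e:e2}
\E e^2\leq(0.05+\sigma)(0.05-0.31\sigma)\leq0.0025+0.0345\sigma.
\end{equation}

\smallskip\noindent\emph{Step 2: bounding $\|A^3\|$.}
Let $W=A^3-\gamma K=AD-\kappa AJ$. As $D$ is nonnegative, $|(AD)(u,v)|\leq e(v)$. Also $(AJ)(u,v)=s(u)$, so
\[
-e(v)-\kappa s(u)\leq W(u,v)\leq e(v).
\]
Moreover, $\langle J,W\rangle=\E[se]-\kappa\sigma\geq-\kappa\sigma$. By (\ref{e:te}) and (\ref{e:e2}),
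\begin{align*}
\|W\|^2&\leq\E e^2+2\kappa\sigma\,\E e+\kappa^2\,\E s^2\leq0.0025+0.04\sigma,\\
\langle D-\kappa J,W\rangle&\leq\E e^2+\kappa^2\sigma\leq0.0025+0.04\sigma.
\end{align*}
We have $\|K\|^2=\E\nu$ and $\langle A,W\rangle=\E\nu-\gamma\E\tau$. Expanding $A^3=\gamma K+W$ and using $K=\gamma A+(D-\kappa J)$, we conclude that
\begin{align*}
\|A^3\|^2&=\gamma^2\|K\|^2+2\gamma^2\langle A,W\rangle+2\gamma\langle D-\kappa J,W\rangle+\|W\|^2\\
&\leq0.3675\,\E\nu-0.08575\,\E\tau+0.00425+0.068\sigma.
\end{align*}
Substituting this into Lemma~\ref{l:moment} with $\alpha=0.3$ and $\beta=0.12$ gives
\[
0\leq\E[Y^4+0.96Y^3]+\E[-3.6\tau\nu-0.324\tau^2+0.6426\nu-0.18522\tau]+0.06678+0.147\sigma.
\]
Put $\xi=\tau-0.35$ and $R=-3.6\,\xi(\nu-0.15)-0.324\,\xi^2$. Since $\E\tau=\E Y$ and $\E\nu=\E Y^2$, the last inequality is the same as
\begin{equation}\label{e:key}
0\leq\E f(Y)+\E R+0.147\sigma,
\end{equation}
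where
\[
f(y)=y^4+0.96y^3-0.6174y^2-0.95202y+0.29547.
\]

\smallskip\noindent\emph{Step 3: bounding $R$.}
At a vertex where $\xi\geq0$, we use $\nu\geq\tau^2\geq0.1225+0.7\xi$ to get
\[
R\leq0.099\xi-2.844\xi^2<0.001.
\]
At a vertex $u$ where $\xi<0$, we use $K(u,v)\leq1$ and $D(u,v)\geq0$ to get
\[
\nu=\E_v\bigl[K(u,v)D(u,v)\bigr]+\gamma\tau-\kappa t\leq e+\gamma\tau-\kappa t\leq0.1725-0.35|\xi|+t_+.
\]
It follows that
\[
R\leq3.6|\xi|(0.0225+t_+)-1.584\xi^2\leq2.05(0.0225+t_+)^2.
\]
The last expression exceeds $0.001$, so it bounds $R$ at every vertex. By (\ref{e:te}),
\begin{equation}\label{e:R}
\E R\leq2.05\bigl(0.0225^2+0.085\,\E t_+\bigr)\leq0.0011+0.091\sigma.
\end{equation}

\smallskip\noindent\emph{Step 4: bounding $f(Y)$.}
Fix $u,v\in V$ and let $y=Y(u,v)$. If $A(u,v)=1$, then $D(u,v)=y-0.3$ and $y\in[0.3,1]$. On this interval $f''(y)=12y^2+5.76y-1.2348>0$, while $f(0.3)=-0.011682$ and $f(1)=0.68605$. By convexity,
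\[
f(y)\leq y-0.311=D(u,v)-0.011.
\]
If $A(u,v)=-1$, then $D(u,v)=0.4-y$ and $y\in[-1,0.4]$. On this interval $y^2+0.96y\leq0.544$, so
\[
f(y)+y-0.304\leq-0.0734y^2+0.04798y-0.00853<0,
\]
as the quadratic has negative discriminant. Hence $f(y)\leq D(u,v)-0.096$.

In both cases $f(y)\leq D(u,v)-0.0535+0.0425A(u,v)$. Averaging and using (\ref{e:te}), we get
\begin{equation}\label{e:f}
\E f(Y)\leq\E e-0.0535+0.0425\sigma\leq-0.0035-0.2675\sigma.
\end{equation}
Together, (\ref{e:key}), (\ref{e:R}) and (\ref{e:f}) give $0\leq-0.0024-0.0295\sigma$, a contradiction.
\end{proof}

\section{Consequences for Ramsey numbers}\label{s:back}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $p$ be the maximum in the statement, and suppose that $p<r(S(n,m))$. The graph given by Theorem~\ref{t:reduction} has minimum degree at least $p-n-1\geq p/2$. Each of its edges $uv$ satisfies $|N(u)\cup N(v)|\leq n+m+1\leq27p/40$. This contradicts Theorem~\ref{t:union}.

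If $m\geq3$ and $n+1\geq20m/7$, then $n\geq2m$ and $n+m+1\leq\frac{27}{20}(n+1)$. Thus $p=2n+2$, and (\ref{e:GHK}) gives the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
For $0\leq\eps\leq1/25$ let $a=7-24\eps^2$ and $b=4-11\eps+\frac{36}{7}\eps^2$. The pattern of Lemma~\ref{l:twelve} satisfies
\[
\omega-d=a,\qquad2d-\lambda=a+b,\qquad\omega=\tfrac{129}{77}a+\tfrac{9}{11}b.
\]
For $x=a/b$, Lemma~\ref{l:pattern} therefore gives $\hr(x)\geq\omega/b=\frac{129}{77}x+\frac9{11}$. The ratio $a/b$ is continuous in $\eps$, equals $7/4$ at $\eps=0$, and exceeds $39/20$ at $\eps=1/25$. This proves (\ref{e:new1}).

Now let $2<x\leq280/109$. The function $(20-10\rho)/(28\rho-18-5\rho^2)$ is continuous on $[19/20,1]$, with values $280/109$ and $2$ at the left and right ends. So it equals $x$ at some $\rho_0\in[19/20,1)$, and then
\[
\frac{21x}{20-10\rho_0}=\frac{21(x+1)}{2+18\rho_0-5\rho_0^2}.
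\]
Eliminating $\rho_0$ shows that this common value is the positive root $r$ of
\[
120r^2-28(4x+5)r-147x^2=0,
\]
which is $r_0(x)$. Fix $\rho_1\in(\rho_0,1)$ and take $\zeta$ from Lemma~\ref{l:quadrangle}. For $\rho>\rho_0$ sufficiently close to $\rho_0$, the pattern of that lemma has
\begin{equation}\label{e:strict}
\omega-d<20-10\rho_0,\qquad2d-\lambda=2+18\rho-5(1+\zeta)\rho^2<2+18\rho_0-5\rho_0^2.
\end{equation}
Lemma~\ref{l:pattern} now gives (\ref{e:new2}).

For $x=280/109$ we may take $\rho_0=19/20$, so $r_0(x)=2x$. For a fixed pattern the bound of Lemma~\ref{l:pattern} is continuous in $x$. It therefore exceeds $2x$ in a neighborhood of $280/109$.
\end{proof}

Finally, we verify (\ref{e:cinf}). The lower bound follows from Theorem~\ref{t:union}. For $\rho_0=19/20$, the inequalities (\ref{e:strict}) say that $d>\omega/2$ and $(2d-\lambda)/\omega<389/560$, so the upper bound follows from Lemma~\ref{l:pattern}.

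\section{Concluding remarks}

\subsection*{The range of the formula $2n+2$}
Let $x^*$ be the least number such that $\hr(x)=2x$ for all $x\geq x^*$. We have shown that $280/109<x^*\leq20/7$. The constants in Section~\ref{s:moment} were chosen to keep the verification short, but we do not expect tuning them to gain much. In view of Lemma~\ref{l:quadrangle}, we have no candidate for the exact value of $x^*$ or of $c_{\inf}$.

\subsection*{The range of the formula $n+2m+2$}
At $\eps=0$, Lemma~\ref{l:twelve} gives a $(15,8,5)$-pattern. So does the construction of~\cite{NSZ} from $C_5$, with weights $3$ and density $5/6$. Thus two quite different patterns meet the line $x+2$ at the same point $x=7/4$.

\begin{question}
Is $\hr(x)=x+2$ for all $1\leq x\leq7/4$?
\end{question}

\subsection*{The ratio two}
Norin, Sun and Zhao~\cite[Question 5.1]{NSZ} asked whether $\hr(2)=4.2$, and this remains open. The interval on which their lower bound survives Theorem~\ref{t:lower} is one where the line graph of $K_7$ is blown up without any sparsification. This suggests the following extension of their question.

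\begin{question}
Is $\hr(x)=\frac{21}{10}x$ on some interval $[2-\eps,2]$ with $\eps>0$?
\end{question}

\end{document}
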